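\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}

\newcommand{\baire}{\mathcal N}
\newcommand{\eqP}{{=_{\mathcal P(\omega)}}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\lh}{lh}

\title{A Diagonal Argument in the Effective Theory of\\
Borel Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fokina, Friedman and T\"ornquist proved that the gaps at the bottom of
the Borel reducibility hierarchy fill up when relations and reductions
are required to be $\Delta^1_1$, and that they reappear when Kleene's
$O$ is allowed as a parameter. We give short proofs of both results.
For the first, a diagonal argument using $\Pi^1_1$ number
uniformization replaces Barwise compactness and Harrington's theorem on
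$\Pi^0_1$ singletons, and treats all the gaps at once. The second is
deduced from the statements of the classical dichotomies by Kleene's
basis theorem, with no analysis of the Gandy--Harrington topology.
\end{abstract}

\section{Introduction}

A \emph{reduction} of an equivalence relation $E$ to an equivalence
relation $F$ is a function $f$ satisfying
$xEy\Leftrightarrow f(x)Ff(y)$. We write $E\le_B F$ when there is a
Borel reduction. Let $=_X$ be equality on $X$, identify
$\mathcal P(\omega)$ with $2^\omega$, and let $E_0$ be eventual
agreement on $2^\omega$. The Borel equivalence relations on Polish
spaces, ordered by $\le_B$, begin with the chain
\[
{=_1}<_B{=_2}<_B\cdots<_B{=_\omega}<_B\eqP<_B E_0 .
\]
The last two steps are governed by two classical theorems.

\medskip
\noindent\textbf{The Silver Dichotomy} (\cite{silver}). \emph{There is
a continuous reduction of $\eqP$ to every Borel equivalence relation
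that has uncountably many classes.}

\medskip
\noindent\textbf{The Harrington--Kechris--Louveau Dichotomy}
(\cite{hkl}). \emph{There is a continuous reduction of $E_0$ to every
Borel equivalence relation $E$ such that $E\not\le_B\eqP$.}

\medskip
Fokina, Friedman and T\"ornquist \cite{fft} investigated the lightface
counterpart of this hierarchy. As in their paper, Hyp means
$\Delta^1_1$, $E\le_H F$ means that there is a Hyp reduction, and
$\mathcal H$ is the partial order of $\le_H$-degrees of Hyp equivalence
relations on recursively presented Polish spaces. Their main theorem is
the following.

\medskip
\noindent\textbf{Theorem A} (\cite{fft}). \emph{Let $(E,F)$ be
$({=_n},{=_{n+1}})$ with $1\le n<\omega$, or $({=_\omega},\eqP)$, or
$(\eqP,E_0)$. Then the part of $\mathcal H$ strictly between $E$ and
$F$ contains an isomorphic copy of the Hyp subsets of $\omega$, ordered
by inclusion.}

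\medskip
They obtain it from an independence result for sets of reals:

\medskip
$(*)$ \emph{There are nonempty, uniformly $\Pi^0_1$ sets
$A_0,A_1,\ldots\subseteq\omega^\omega$, none of which is mapped into
the union of the others by a Hyp function.}

\medskip
Their proof of $(*)$ starts from Harrington's construction, for each
recursive ordinal $\alpha$, of $\Pi^0_1$ singletons none of which is
recursive in the $\alpha$-jump of the others (see \cite{hg} for the
method). Barwise compactness then yields the sets $A_n$ through an
ill-founded model. Each of the three cases of Theorem A needs a further
argument, which turns a reduction into a map of the kind excluded by
$(*)$. Gregoriades \cite[Theorem 3.20]{greg} gives another proof of
the incomparability theorem of \cite{fft}, again from Harrington's
theorem. His memoir also contains other incomparability results for
$\Pi^0_1$ sets, and infinite antichains of spaces under Hyp injections.

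Our proof uses neither Harrington's theorem nor a compactness theorem.
It rests on the observation that the existence of a Hyp reduction is a
$\Pi^1_1$ condition, while a $\Pi^0_1$ set of reals can be made empty
on any prescribed $\Pi^1_1$ condition. We define the sets $A_n$ so that
an unwanted reduction would make all but one of them empty, and would
thereby give $F\le_B E$. This proves Theorem A for every pair of Hyp
equivalence relations with $E\le_H F$ and $F\not\le_B E$. The same
lemma gives $(*)$, although Theorem A no longer depends on it.

The pattern of the diagonalization is old. It is that of the
independent and flexible formulas of Mostowski \cite{most} and Kripke
\cite{kripke}, which extend Rosser's trick, with $\Pi^1_1$ in place of
recursively enumerable. Ichikawa \cite{ichi} has recently used a Rosser
argument in the analytical hierarchy to embed countable partial orders
into orders of sentences under provable implication, and Kihara and
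Pauly \cite[\S4]{kp} use self-reference to defeat Weihrauch reductions.
The contribution here is the application to Hyp reducibility.

The second theorem of \cite{fft} identifies the parameter needed for
the two dichotomies.

\medskip
\noindent\textbf{Theorem B} (\cite{fft}). \emph{Let $E$ be a Hyp
equivalence relation. Then $\eqP$ has a $\Delta^1_1(O)$ reduction to
$E$ unless $E$ has countably many classes, and $E_0$ has one unless
$E\le_B\eqP$. Both assertions become false if Kleene's $O$ is replaced
by a real $z$ with $O\notin\Delta^1_1(z)$.}

\medskip
The original proof develops effective category for the
Gandy--Harrington topology, using games and scales, and then tracks the
parameter through the proofs of both dichotomies. We use only the
noneffective statements displayed above and category in Cantor space.
The reductions obtained are in fact recursive in $O$. For the
optimality of $O$ we keep the idea of \cite{fft}.

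\medskip
\noindent\textbf{Organization.} The textbook facts that we use are
listed in \S2. The diagonal lemma and $(*)$ are in \S3, and Theorem A
is in \S4. Two lemmas on comeagre sets are proved in \S5 and applied in
\S6 to give Theorem B.

\section{Background}

A \emph{space} is a recursively presented Polish space, and a
\emph{real} is an element of $\baire=\omega^\omega$. We identify
$\baire^2$ with $\baire$ recursively, and write $\bar 0,\bar 1$ for the
constant sequences. Every space is the image of $\baire$ under a
recursive map with a Hyp right inverse (\cite[3E.6]{mosch}; see also
\cite[\S1.3]{greg}). Pulling back along this map, we may replace any
Hyp equivalence relation by one on $\baire$ of the same degree.

The proof of Theorem A uses the usual closure properties of $\Pi^1_1$
and the next three facts.

\begin{fact}[Normal form, {\cite[4A.1]{mosch}}]\label{nf}
If $X$ is a finite product of copies of $\omega$, $2^\omega$ and
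$\baire$, then each $\Sigma^1_1$ subset of $X$ is the projection of a
$\Pi^0_1$ subset of $X\times\baire$.
\end{fact}

A partial function $\varphi:X\to\omega$ \emph{uniformizes}
$R\subseteq X\times\omega$ if its graph is contained in $R$ and it is
defined at every $x$ for which $(\exists n)R(x,n)$. Applying number
uniformization \cite[4B.4]{mosch} to a universal $\Pi^1_1$ set gives:

\begin{fact}\label{unif}
For each space $X$ there are partial functions $\varphi_e:X\to\omega$,
$e\in\omega$, such that ``$\varphi_e(x)=n$'' is $\Pi^1_1$ in $(e,x,n)$
and every $\Pi^1_1$ subset of $X\times\omega$ is uniformized by some
$\varphi_e$.
\end{fact}

\begin{fact}\label{e0}
There is a recursive reduction of $\eqP$ to $E_0$, and
$E_0\not\le_B\eqP$.
\end{fact}

For the reduction, send $x$ to the set of codes of its initial
segments. The second assertion is the familiar consequence of the
topological zero-one law: an $E_0$-invariant Borel map into $2^\omega$
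is constant on a comeagre set, whereas $E_0$-classes are countable.

We record a routine computation.

\begin{lemma}\label{comp}
If $(C_i)_{i\in\omega}$ and $(D_i)_{i\in\omega}$ are uniformly Hyp
sequences of equivalence relations on $\baire$, then
$\{i:C_i\le_H D_i\}$ is $\Pi^1_1$.
\end{lemma}

\begin{proof}
Use Fact \ref{unif} with $X=\baire\times\omega$. Totality of
$\varphi_e$ is a $\Pi^1_1$ property of $e$. For total $\varphi_e$ put
$f_e(x)(k)=\varphi_e(x,k)$. The $f_e$ are exactly the Hyp functions
from $\baire$ to $\baire$, and $f_e(x)\ne y$ is expressed by the
$\Pi^1_1$ formula $(\exists k,n)(\varphi_e(x,k)=n\wedge n\neq y(k))$.
Now $C_i\le_H D_i$ holds iff, for some $e$, $\varphi_e$ is total and
\[
(\forall x,x',y,y')\,\bigl[f_e(x)\ne y\ \vee\ f_e(x')\ne y'\ \vee\
(xC_ix'\leftrightarrow yD_iy')\bigr].\qedhere
\]
\end{proof}

The remaining facts are needed only for $(*)$ and Theorem B.

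\begin{fact}[Kleene, {\cite[4D.3]{mosch}}]\label{restr}
The class $\Pi^1_1$ is closed under the quantifier
$(\exists y\in\Delta^1_1(x))$.
\end{fact}

\begin{fact}[Kleene's basis theorem, {\cite[III.1]{sacks}}]\label{basis}
A nonempty $\Sigma^1_1$ set of reals has a member recursive in $O$.
\end{fact}

\begin{fact}[Jankov--von Neumann, {\cite[18.1, 21.6, 8.38]{kech95}}]
\label{jvn}
If $Y$ is Polish and $K\subseteq Y\times\baire$ is closed with comeagre
projection to $Y$, then $K$ contains the graph of a continuous function
whose domain is a comeagre subset of $Y$.
\end{fact}

\section{The basic tool: a diagonal family of $\Pi^0_1$ sets}

Let $(\varphi_e)$ be given by Fact \ref{unif} for $X=\omega$. The
condition ``there is no $m\ne n$ with $\varphi_e(e)=m$'' is
$\Sigma^1_1$ in $(e,n)$. By Fact \ref{nf} there are uniformly $\Pi^0_1$
sets $A^e_n\subseteq\baire$ such that
\begin{equation}\label{family}
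A^e_n\ne\emptyset\iff \varphi_e(e)\text{ is undefined or }
\varphi_e(e)=n.
\end{equation}
After prefixing $n+1$ to every member of $A^e_n$, we may assume that
$A^e_0,A^e_1,\ldots$ are pairwise disjoint and do not contain $\bar 0$.
Put $B^e_n=\bigcup_{m\ne n}A^e_m$.

\begin{lemma}[Diagonal lemma]\label{diag}
Let $R\subseteq\omega\times\omega$ be $\Pi^1_1$, and suppose that
$R(e,n)$ fails whenever $A^e_n\ne\emptyset$ and $B^e_n=\emptyset$. Then
there is an $e$ such that, for all $n$, $A^e_n\ne\emptyset$ and
$R(e,n)$ fails.
\end{lemma}

\begin{proof}
Choose $e$ so that $\varphi_e$ uniformizes $R$. If $\varphi_e(e)=n$,
then $R(e,n)$ holds, while $A^e_n\ne\emptyset$ and $B^e_n=\emptyset$ by
\eqref{family}. This contradicts the hypothesis, so $\varphi_e(e)$ is
undefined. Hence no $n$ satisfies $R(e,n)$, and by \eqref{family} every
$A^e_n$ is nonempty.
\end{proof}

As a first application we prove $(*)$, in a pointwise form.

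\begin{thm}\label{sets}
There are pairwise disjoint, uniformly $\Pi^0_1$ sets
$A_n\subseteq\baire$ and reals $x_n\in A_n$ such that, for each $n$, no
member of $\bigcup_{m\ne n}A_m$ is Hyp in $x_n$.
\end{thm}

\begin{proof}
The relation
\[
R(e,n)\iff(\forall x\in A^e_n)(\exists y\in\Delta^1_1(x))\ y\in B^e_n
\]
is $\Pi^1_1$ by Fact \ref{restr}, and it fails if $A^e_n\ne\emptyset$
and $B^e_n=\emptyset$. Take $e$ from Lemma \ref{diag}, let $A_n=A^e_n$,
and let $x_n$ witness the failure of $R(e,n)$.
\end{proof}

A Hyp function sends $x_n$ to a real Hyp in $x_n$, so $(*)$ follows. In
particular, neither of $A_0,A_1$ is mapped into the other by a Hyp
function.

\section{Intervals of Hyp degrees}

Let $E$ and $F$ be Hyp equivalence relations, taken to be on $\baire$,
and let $r$ be a Hyp reduction of $E$ to $F$.

\begin{defn}
For a Hyp set $S\subseteq\baire$ define $p_S:\baire^2\to\baire$ by
\[
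p_S(s,x)=\begin{cases}x&\text{if }s\in S,\\
r(x)&\text{if }s\notin S.\end{cases}
\]
The \emph{mixture of $E$ and $F$ along $S$} is the Hyp equivalence
relation $M_S$ on $\baire^2$ given by
$u\,M_S\,v\Leftrightarrow p_S(u)\,F\,p_S(v)$.
\end{defn}

\begin{lemma}\label{mix}
Let $S,T\subseteq\baire$ be Hyp.
\begin{enumerate}[\rm(1)]
\item $M_\emptyset\equiv_H E$ and $M_S\le_H F$.
\item If $S\ne\emptyset$, then $F\le_B M_S$.
\item If $S\subseteq T$ and $\bar 0\notin T$, then $M_S\le_H M_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $(s,x)\,M_\emptyset\,(t,y)$ just says $xEy$, and $p_S$ reduces
$M_S$ to $F$. For (2), fix $s\in S$ and use $x\mapsto(s,x)$. For (3),
let $h(s,x)$ be $(s,x)$ if $s\in S$ and $(\bar 0,x)$ otherwise. Then
$h$ is Hyp and $p_T\circ h=p_S$.
\end{proof}

\begin{thm}\label{interval}
Let $E$ and $F$ be Hyp equivalence relations with $E\le_H F$ and
$F\not\le_B E$. Then the Hyp subsets of $\omega$, ordered by inclusion,
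embed into $\mathcal H$ strictly between $E$ and $F$.
\end{thm}

\begin{proof}
The mixtures along $A^e_n$ and $B^e_n$ are Hyp uniformly in $(e,n)$, so
\[
R(e,n)\iff M_{A^e_n}\le_H M_{B^e_n}
\]
is $\Pi^1_1$ by Lemma \ref{comp}. If $R(e,n)$ held with
$A^e_n\ne\emptyset$ and $B^e_n=\emptyset$, Lemma \ref{mix} would give
\[
F\le_B M_{A^e_n}\le_H M_\emptyset\le_H E,
\]
contrary to assumption. By Lemma \ref{diag}, fix $e$ such that $R(e,n)$
fails for all $n$.

For Hyp $I\subseteq\omega$ let $M(I)$ be the mixture along
$\bigcup_{n\in I}A^e_n$. By Lemma \ref{mix}, $I\subseteq J$ implies
$E\le_H M(I)\le_H M(J)\le_H F$. Conversely, suppose that
$M(I)\le_H M(J)$ and $n\in I\setminus J$. Then
\[
M(\{n\})\le_H M(I)\le_H M(J)\le_H M(\omega\setminus\{n\}),
\]
so $R(e,n)$ holds, a contradiction. Thus
$M(I)\le_H M(J)\Leftrightarrow I\subseteq J$.

To avoid the endpoints, put $I^*=\{0\}\cup\{n+2:n\in I\}$ and use the
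embedding $I\mapsto M(I^*)$. Since
$\emptyset\subsetneq I^*\subsetneq\omega$, we have
$E\le_H M(\emptyset)<_H M(I^*)<_H M(\omega)\le_H F$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Each of the pairs satisfies the hypotheses of Theorem \ref{interval}.
For $({=_n},{=_{n+1}})$ and $({=_\omega},\eqP)$ the reductions are
$k\mapsto k$ and $k\mapsto\{k\}$, and there is no reduction in the
other direction because $F$ has more classes than $E$. For
$(\eqP,E_0)$ use Fact \ref{e0}.
\end{proof}

\section{Category in Cantor space}

Let $\mathbb P$ be the set of pairs of finite binary strings of equal
length, ordered by extension in both coordinates. We regard its members
as the initial segments of the points of $2^\omega\times2^\omega$, and
write $N_\sigma$ for the set of points extending $\sigma$. A map
between strings is \emph{monotone} if it preserves extension.

\begin{defn}
A \emph{dense system} is a sequence $W$ of sets
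$\mathbb P\supseteq W_0\supseteq W_1\supseteq\cdots$, each closed under
extension and containing an extension of every member of $\mathbb P$.
We write $[W]$ for the set of points of $2^\omega\times2^\omega$ that
have an initial segment in every $W_n$.
\end{defn}

The first lemma codes witnesses by a monotone map, a device from
Kechris's computation of the category quantifiers
\cite[2.2.5]{kech73} that is also used in \cite[\S5]{fft}.

\begin{lemma}\label{comeagre}
Let $G\subseteq\baire\times(2^\omega\times2^\omega)$ be $\Sigma^1_1$,
with at least one comeagre section. Then there are a real $a$ and a
dense system $W$, both recursive in $O$, such that $[W]\subseteq G_a$.
\end{lemma}

\begin{proof}
By Fact \ref{nf} there is a recursive tree $T$ with
$u\in G_a\Leftrightarrow(\exists w\in\baire)\,(a,u,w)\in[T]$. Consider
the pairs $(a,h)$, where $a\in\baire$ and
$h:\mathbb P\to\omega^{<\omega}$ is monotone, such that for every
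$\sigma\in\mathbb P$:
\begin{enumerate}[(i)]
\item $k=\lh(h(\sigma))$ is at most $\lh(\sigma)$, and
$(a\res k,\sigma\res k,h(\sigma))\in T$;
\item $\lh(h(\tau))$ is unbounded as $\tau$ ranges over the extensions
of $\sigma$.
\end{enumerate}
For such a pair, $W_n=\{\sigma:\lh(h(\sigma))\ge n\}$ defines a dense
system recursive in $h$. If $u\in[W]$, then $\bigcup_m h(u\res m)$
witnesses that $u\in G_a$. The conditions on $(a,h)$ are arithmetical,
so by Fact \ref{basis} it suffices to show that some pair satisfies
them.

Choose $a$ with $G_a$ comeagre. Fact \ref{jvn} gives a dense set $C$
and a continuous $w:C\to\baire$ with $(a,u,w(u))\in[T]$ for all
$u\in C$. Let $h(\sigma)$ be the longest string of length at most
$\lh(\sigma)$ that is an initial segment of $w(u)$ for all
$u\in C\cap N_\sigma$. Then $h$ is monotone. Given $\sigma$, pick
$u\in C\cap N_\sigma$. Condition (i) holds since $(a,u,w(u))\in[T]$,
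and (ii) holds since $w$ is continuous at $u$.
\end{proof}

The second lemma is Mycielski's construction \cite{myc} in its standard
form for $E_0$. We include the proof to show that it is recursive.

\begin{lemma}\label{myc}
Let $F$ be $\eqP$ or $E_0$, and let $W$ be a dense system. There is a
function $g:2^\omega\to2^\omega$, recursive in $W$, such that
\[
xFy\implies g(x)Fg(y),\qquad \neg\,xFy\implies(g(x),g(y))\in[W].
\]
\end{lemma}

\begin{proof}
Suppose first that $F=E_0$. We choose pairs $(v^0_n,v^1_n)\in\mathbb P$
of nonempty strings by recursion on $n$. For $s\in2^n$ let $v_s$ be the
concatenation $v_0^{s(0)}\cdots v_{n-1}^{s(n-1)}$. At step $n$ we
require
\[
(v_sv_n^i,\ v_tv_n^{1-i})\in W_n\qquad\text{for all }s,t\in2^n
\text{ and }i<2.
\]
Each of these finitely many requirements can be met by extending the
current candidate for $(v^0_n,v^1_n)$, and it stays met under further
extension. So a search recursive in $W$ finds a suitable pair.

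Put $g(x)=\bigcup_n v_{x\res n}$. If $xE_0y$, then $g(x)E_0g(y)$,
because $v^0_n$ and $v^1_n$ have the same length. Otherwise
$x(n)\ne y(n)$ for infinitely many $n$, and $(g(x),g(y))$ has an
initial segment in $W_n$ for each such $n$. As the $W_n$ decrease, it
lies in $[W]$.

For $F=\eqP$, precompose $g$ with the reduction of Fact \ref{e0}.
\end{proof}

\section{Kleene's $O$ in the dichotomy theorems}

Theorem B follows from the two theorems of this section.

\begin{thm}\label{upper}
Let $E$ be a Hyp equivalence relation. Suppose that $F$ is $\eqP$ and
$E$ has uncountably many classes, or that $F$ is $E_0$ and
$E\not\le_B\eqP$. Then some function recursive in $O$ reduces $F$
to $E$.
\end{thm}

\begin{proof}
We may assume that $E$ is on $\baire$. Call a real $a$ a \emph{code} if
it codes a monotone map $a:2^{<\omega}\to\omega^{<\omega}$ with
$(\forall n)(\exists m)(\forall s\in2^m)\,\lh(a(s))\ge n$, and in that
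case let $f_a(x)=\bigcup_m a(x\res m)$. Being a code is arithmetical,
and by compactness every continuous map $2^\omega\to\baire$ is some
$f_a$. Define
\begin{align*}
(x,y)\in G_a\iff{}& a\text{ is a code}\ \wedge\
\neg\,f_a(x)Ef_a(y)\ \wedge\\
&f_a(x')Ef_a(x)\text{ for all }x'\text{ with }x'Fx.
\end{align*}
The $F$-class of $x$ can be listed recursively in $x$, uniformly, so
the last quantifier is a number quantifier and $G$ is Hyp.

By the relevant classical dichotomy, some $f_a$ reduces $F$ to $E$. For
that $a$ the section $G_a$ is the complement of $F$, which is comeagre.
Lemma \ref{comeagre} therefore gives a (possibly different) $a$ and a
dense system $W$, both recursive in $O$, with $[W]\subseteq G_a$. As
$[W]\neq\emptyset$, this $a$ is a code. Take $g$ from Lemma \ref{myc}
and put $f=f_a\circ g$, which is recursive in $O$.

If $\neg\,xFy$, then $(g(x),g(y))\in G_a$, so $\neg\,f(x)Ef(y)$.
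Suppose instead that $xFy$, and pick $y'$ outside the $F$-class of $x$.
Then $(g(x),g(y'))\in G_a$, so $f_a$ maps the $F$-class of $g(x)$ into
a single $E$-class. Since $g(x)Fg(y)$, we get $f(x)Ef(y)$.
\end{proof}

For optimality, use Fact \ref{nf} to fix uniformly $\Pi^0_1$ sets
$P_i\subseteq\baire$ with $P_i=\emptyset\Leftrightarrow i\in O$. The
choice of $S$ below is as in \cite[\S6]{fft}.

\begin{thm}\label{optimal}
Suppose that $O\notin\Delta^1_1(z)$. Then there is a Hyp equivalence
relation $M$ with $E_0\le_B M$ such that neither $\eqP$ nor $E_0$ has a
$\Delta^1_1(z)$ reduction to $M$. In particular, $M$ has uncountably
many classes and $M\not\le_B\eqP$.
\end{thm}

\begin{proof}
If every nonempty $P_i$ had a $\Delta^1_1(z)$ member, then
\[
i\notin O\iff(\exists s\in\Delta^1_1(z))\ s\in P_i,
\]
and $O$ would be $\Delta^1_1(z)$ by Fact \ref{restr}. So let $S$ be a
nonempty $P_i$ without such a member, and let $M$ be the mixture of
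$=_1$ and $E_0$ along $S$. By Lemma \ref{mix}, $E_0\le_B M$. Every
$\Delta^1_1(z)$ point $(s,x)$ has $s\notin S$, so all these points lie
in one $M$-class. A $\Delta^1_1(z)$ function thus sends $\bar 0$ and
$\bar 1$ to $M$-equivalent points, and reduces neither $\eqP$ nor $E_0$
to $M$.
\end{proof}

\noindent\textbf{Remark.} Question 2 of \cite{fft} asks whether a
degree other than that of $=_1$ can be comparable with every degree in
$\mathcal H$. Mixtures show that it cannot. Let $D$ be a Hyp
equivalence relation with at least two classes. Let $D^+$ be the Hyp
relation that holds between two infinite sequences when they meet the
same $D$-classes. Friedman and Stanley \cite{fs} proved that
$D^+\not\le_B D$. Let $M_i$ be the mixture of $=_1$ and $D^+$ along
$P_i$. By Lemma \ref{mix}, $D\not\le_H M_i$ for $i\in O$, and
$M_i\not\le_H D$ for $i\notin O$. If $D$ were comparable with every
$M_i$, then $\omega\setminus O=\{i:D\le_H M_i\}$ would be $\Pi^1_1$ by
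Lemma \ref{comp}, which is false.

\begin{thebibliography}{99}

\bibitem{fft} E.~B. Fokina, S.-D. Friedman and A.~T\"ornquist, The
effective theory of Borel equivalence relations, \emph{Ann. Pure Appl.
Logic} 161 (2010), 837--850. Numbering as in arXiv:0907.0802.

\bibitem{fs} H.~Friedman and L.~Stanley, A Borel reducibility theory
for classes of countable structures, \emph{J. Symbolic Logic} 54
(1989), 894--914.

\bibitem{greg} V.~Gregoriades, Classes of Polish spaces under effective
Borel isomorphism, \emph{Mem. Amer. Math. Soc.} 240 (2016), no.~1135.
Numbering as in arXiv:1701.03735.

\bibitem{hg} L.~A. Harrington and P.~M. Gerdes, The tree pulldown
method: McLaughlin's conjecture and beyond, arXiv:2504.14323.

\bibitem{hkl} L.~A. Harrington, A.~S. Kechris and A.~Louveau, A
Glimm--Effros dichotomy for Borel equivalence relations, \emph{J. Amer.
Math. Soc.} 3 (1990), 903--928.

\bibitem{ichi} K.~Ichikawa, Linearity and structural properties in the
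analytical hierarchy, arXiv:2612.46299.

\bibitem{kech73} A.~S. Kechris, Measure and category in effective
descriptive set theory, \emph{Ann. Math. Logic} 5 (1973), 337--384.

\bibitem{kech95} A.~S. Kechris, \emph{Classical Descriptive Set
Theory}, Springer, 1995.

\bibitem{kp} T.~Kihara and A.~Pauly, Convex choice, finite choice and
sorting, arXiv:1905.03190.

\bibitem{kripke} S.~A. Kripke, ``Flexible'' predicates of formal number
theory, \emph{Proc. Amer. Math. Soc.} 13 (1962), 647--650.

\bibitem{mosch} Y.~N. Moschovakis, \emph{Descriptive Set Theory},
second edition, American Mathematical Society, 2009.

\bibitem{most} A.~Mostowski, A generalization of the incompleteness
theorem, \emph{Fund. Math.} 49 (1960/61), 205--232.

\bibitem{myc} J.~Mycielski, Independent sets in topological algebras,
\emph{Fund. Math.} 55 (1964), 139--147.

\bibitem{sacks} G.~E. Sacks, \emph{Higher Recursion Theory}, Springer,
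1990.

\bibitem{silver} J.~H. Silver, Counting the number of equivalence
classes of Borel and coanalytic equivalence relations, \emph{Ann. Math.
Logic} 18 (1980), 1--28.

\end{thebibliography}
\end{document}
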